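# Upward and Rectilinear Planarity Testing at Every Fixed Treewidth

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that upward planarity of outerplanar DAGs can be tested in linear time, answering a question of Frati. On all graphs of treewidth two, we test both upward and rectilinear planarity in $O(n\log^2 n)$ time. The best previous bound for each of these three problems was $O(n^2)$. Under the Strong Exponential Time Hypothesis (SETH), near-linear time is impossible beyond treewidth two: for each fixed $\tau\ge3$, neither problem can be solved in $O(n^{\tau-1-\varepsilon})$ time on graphs of treewidth $\tau$. We match this exponent up to an additive constant.

## 1. Introduction

A DAG is *upward planar* if it has a planar drawing in which every edge rises monotonically. A graph is *rectilinear planar* if it has a planar drawing in which every edge is a horizontal or vertical segment. The embedding is not prescribed. Both properties are NP-complete to test [11].

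**Previous results.** Papakostas [16] tested upward planarity of outerplanar DAGs in $O(n^2)$ time in 1994. For treewidth two (partial 2-trees), Chaplick et al. [4] improved the $O(n^4)$ bound of [7] to $O(n^2)$.

Frati [10] asked whether outerplanar DAGs can be tested in linear time. He showed that the *biconnected* case with a *prescribed outer edge* is linear-time equivalent to Partition on integers of total sum $n$, and he left open how to remove the two restrictions. A recent algorithm of Le and Le [14] solves such Partition instances in $O(n)$ time. This makes the restricted case linear, but trying all outer edges still takes quadratic time.

For rectilinear planarity of partial 2-trees, studied since [6], the best bound is $O(n^2)$ [8]. Ortali [15] recently obtained $2^{O(k)}n$ time for series-parallel graphs with $k$ vertices of degree four.

For treewidth $\tau$, both problems have $n^{O(\tau)}$ algorithms [3, 9]. Jansen et al. [13] ruled out $n^{o(\tau)}$ time under the Exponential Time Hypothesis.

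**New results.** All algorithms are deterministic decision algorithms on a word RAM with $\Theta(\log n)$-bit words.

**Theorem 1.** Upward planarity of an $n$-vertex outerplanar DAG can be tested in $O(n)$ time.

**Theorem 2.** Upward planarity and rectilinear planarity can be tested in $O(n\log^2n)$ time on graphs of treewidth at most two.

**Theorem 3.** Fix $\tau\ge3$. On graphs of treewidth at most $\tau$, each of the two problems

- (a) cannot be solved in $O(n^{\tau-1-\varepsilon})$ time for any $\varepsilon>0$, unless SETH fails;
- (b) can be solved in $O(n^{\tau+3})$ time.

None of the theorems assumes biconnectivity or a prescribed outer edge. Whether the logarithms in Theorem 2 can be removed remains open.

**Techniques and credit.** Earlier algorithms search for the outer face by re-rooting a decomposition tree. We keep one root and treat the outer face as a *mark* that may lie inside any subgraph. For treewidth two, the resulting tables have linear total size (Lemma 7). For outerplanar DAGs, all positions of the mark along a cycle can be tested with constantly many subset-sum computations (Lemma 9).

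Describing subgraphs by turn numbers goes back to [3, 6, 7]. Our handling of parallel compositions and cut vertices uses ideas from [4, 8]. The junction conditions and chains of Section 4 come from [10]. The lower bound uses the tendril idea of [11], with the upward gadget of [10].

## 2. Angle labellings and cut vertices

We may assume that the input $G$ is simple, connected and planar. We may also assume that it is acyclic in the upward case and has maximum degree at most four in the rectilinear case. A *drawing* means a drawing of the type being tested. Put $h=1$ in the upward case and $h=2$ in the rectilinear case.

In the upward case, an edge has a *direction* (in or out) at each endpoint. A subgraph is *mixed* at $v$ if it has edges of both directions there. In the rectilinear case there are no directions.

Label each angle $\alpha$ of a connected plane graph by $a(\alpha)\in\{0,\dots,2h\}$. The labelling is *valid* if:

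- **(A1)** Every label is *admissible*. In the upward case, $a(\alpha)$ is odd exactly when the two edges of $\alpha$ have different directions. In the rectilinear case, $a(\alpha)\ge1$.
- **(A2)** The labels at each vertex sum to $2h$.
- **(A3)** The *face sum* $\sum_{\alpha\in f}(a(\alpha)-h)$ is $-2h$ for each inner face $f$ and $2h$ for the outer face.

In an upward drawing, label an angle by the number of horizontal rays from its vertex that it contains. In a rectilinear drawing, label it by its size in right angles. We use the following classical characterization.

**Fact** ([1, 7] for DAGs, [17] for the rectilinear case). A labelling comes from a drawing with the given embedding if and only if it is valid.

Deleting edges from a drawing merges angles and adds their labels. Mirroring preserves validity.

When drawing a single block of $G$ in the rectilinear case, we add one rule to (A1): label 2 is forbidden at a vertex that has two edges in each of two blocks of $G$. The blocks of any drawing of $G$ obey this rule, since two cycles sharing one vertex cannot cross.

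Let blocks $B$ and $C$ share a vertex $v$. An angle $\alpha$ of $B$ at $v$ *fits* $C$ if:

- in the rectilinear case, $a(\alpha)>\deg_C(v)$;
- in the upward case, $a(\alpha)>0$, or all edges of $C$ at $v$ have the same direction as the two edges of $\alpha$.

**Lemma 4.** $G$ has a drawing if and only if one can root its block-cut tree at a block and draw each block so that, at every cut vertex $v$:

- **(C1)** each child block has an outer angle at $v$ that fits the parent block;
- **(C2)** in the upward case, at most one child block is mixed at $v$ and has label 0 on that angle.

*Proof.* Given a drawing of $G$, root the tree at a block with an edge on the outer face. Let $B$ be a child of $v$ and $C$ the parent of $v$. The union of the blocks on the path from the root to $C$, minus the point $v$, is connected and disjoint from $B$. It therefore lies in the outer face of $B$, which gives (C1).

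Suppose two mixed children $B,B'$ both have outer label 0 at $v$. The set $B'\setminus\{v\}$ lies in one face of $B$, whose angle at $v$ has a positive label because $B'$ is mixed. So $B'$ lies in an inner face of $B$. Likewise $B$ lies in an inner face of $B'$, which is impossible. This gives (C2).

Conversely, insert the blocks from the root down. To add a child with outer angle $\alpha$ at $v$, place it in an angle $\beta$ of the current graph at $v$. Two new angles replace $\alpha$ and $\beta$. If they receive admissible labels with sum $a(\alpha)+a(\beta)-2h$, then (A2) holds and the face that contained $\beta$ keeps its face sum. It remains to choose $\beta$ and these labels.

*Rectilinear case.* At most one child of $v$ is not a bridge; insert it first. If the parent is a bridge, then $a(\beta)=4$ and $a(\alpha)\ge2$. Otherwise both blocks have two edges at $v$. Then $a(\alpha)=3$, and the added rule supplies $\beta$ with label 3. Each remaining child has $a(\alpha)=4$, and some $\beta$ has label at least 2 because the current degree is at most three. In every case the required sum is at least 2, so it splits into two positive labels.

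*Upward case.* First insert the children with $a(\alpha)=0$, taking the mixed one last if it exists. Before each such insertion, all edges at $v$ have the direction of the edges of $\alpha$. So some $\beta$ has label 2, and we use labels $0,0$. Insert each other child into any $\beta$ with a positive label:

- If $a(\alpha)=a(\beta)=1$, mirror the child if needed so that edges of equal direction become adjacent, and use $0,0$.
- If the two labels are 1 and 2, exactly one new angle must be odd, and we use $0,1$.
- If both are 2, use $0,2$ or $1,1$, as parity requires. ∎

The *kind* of an angle is its label together with the unordered directions of its edges. A *query* specifies a block and a set of *wanted* kinds at each of its vertices. It asks whether the block has a drawing with a wanted angle in the outer face. In the upward case we allow only queries with this property:

**(W)** If some kind is wanted at $v$, then so is every kind with a positive label.

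**Lemma 5.** $G$ can be tested with $O(1)$ queries per block and $O(n)$ additional time.

*Proof.* The conditions of Lemma 4 at different cut vertices constrain the drawings of different blocks, so they can be met independently.

Fix a provisional root. For each other block, with parent vertex $v$, record a *profile*: its directions or degree at $v$, and the answers to the $O(1)$ queries that want angles only at $v$. There are $O(1)$ profiles. From the number of children with each profile, we decide in constant time whether (C1) and (C2) can be met at $v$. If so, call $v$ *good*.

Call a block $B$ *rootable* if its subtree contains a block that has a drawing and whose choice as the root allows the conditions to be met at all cut vertices below $B$. Here "subtree" and "below" refer to the provisional root. Then $B$ is rootable exactly when one of the following holds.

1. $B$ has a drawing, and all cut vertices below $B$ are good.
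2. Some child $v$ of $B$ has a rootable child $C$ with two properties. All cut vertices below $B$, other than $v$ and those below $C$, are good. Also, $B$ has a drawing with an outer angle at $v$ that allows (C1) and (C2) to be met at $v$ with $C$ as the parent.

Using the profile counts and counts of non-good vertices in subtrees, each triple $(v,C,\text{kind})$ is checked in constant time. The suitable pairs $(v,\text{kind})$ satisfy (W), so a single query decides case 2. Process the blocks bottom-up, and accept if the provisional root is rootable. ∎

## 3. Shapes, and the proof of Theorem 2

Fix a query on a block $B$ that is not a single edge. Regard $B$ as a two-terminal graph whose terminals are the ends of one of its edges. The SPQR-tree, computable in linear time [12], decomposes $B$ into two-terminal graphs. Each node is an edge, a series composition (S-node), a parallel composition (P-node), or a rigid composition (R-node).

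Internal nodes have at least two children. No two S-nodes or two P-nodes are adjacent, and the root $B$ is a P-node. For treewidth two there are no R-nodes.

### Layouts

Let $K$ have terminals $s,t$. Add a *reference edge* $st$ and embed the result in the oriented sphere. The two faces at the reference edge are the *left* and *right sides* of $K$, as seen from $s$ towards $t$. The other faces are *closed*.

A *layout* of $K$ is such an embedding with admissible labels on all angles not bounded by the reference edge. At most one labelled angle is *marked*, and it must be wanted. We require that:

- the labels at each non-terminal sum to $2h$;
- the label sums $x$ at $s$ and $y$ at $t$, called the *widths*, are at most $2h$;
- each closed face has face sum $2h$ if it contains the mark, and $-2h$ otherwise.

Let $L$ and $R$ be the sums of $a(\alpha)-h$ over the labelled angles of the left and right sides. Let $\kappa=1$ if the mark is in a closed face, and $\kappa=0$ otherwise.

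If $K$ has $n_K$ vertices and $m_K$ edges, there are $2m_K-2$ labelled angles, with total label $2h(n_K-2)+x+y$. There are $m_K-n_K+1$ closed faces. Summing $a(\alpha)-h$ by vertices and by faces gives

$$L+R=x+y-4h\kappa. \tag{1}$$

The *type* of a layout consists of $x$, $y$, the directions of the leftmost and rightmost edges at each terminal, and the position of the mark (absent, left, right or closed). There are $O(1)$ types. The *shape* is the type together with $L$; by (1) it determines $R$. The *table* of $K$ is the set of shapes of its layouts. A single edge has one layout, with $x=y=L=R=0$.

**Series rule.** A layout of $K'$ followed by $K''$ consists of a layout of each and admissible labels $a$ (left) and $b$ (right) at the shared vertex, with $a+b+y'+x''=2h$. Then

$$L=L'+L''+a-h. \tag{2}$$

**Parallel rule.** Placing $K''$ to the right of $K'$ creates one closed face, with new labels $a$ at $s$ and $b$ at $t$. We have $L=L'$, $x=x'+a+x''$ and $y=y'+b+y''$. Let $\eta=1$ if the new face contains the mark, and $\eta=0$ otherwise. Its face condition is $R'+L''+a+b=4h\eta$. By (1), this reads

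$$L''-L=-(x'+a)-(y'+b)+4h(\kappa'+\eta)\in[-4h,4h]. \tag{3}$$

The layouts of a P-node are exactly those obtained by ordering its children and applying this rule repeatedly.

In both rules a new angle may be marked if it is wanted, and there is at most one mark in total. The resulting type is determined by the old types and the new angles.

**Answering the query.** Deleting the reference edge from a layout of $B$ merges its sides into one face, with new labels $2h-x$ and $2h-y$. One of these two angles may be marked if it is wanted. From the shape we check that they are admissible, that there is exactly one mark, and that the merged face has the required sum. The marked face becomes the outer face. Every drawing with a wanted outer angle arises this way, by drawing the reference edge alongside the edge $st$ of $B$.

### Computing the tables

**Lemma 6.** Given the tables of the $m$ children of a P-node, its shapes with a given value of $L$ can be found in $O(m)$ time.

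*Proof.* By (3), each child offers a subset of a constant-size alphabet of *letters* $(\text{type},L''-L)$. Adding children from left to right is a run of a nondeterministic finite automaton whose state is the type built so far.

During a run, $x$ and $y$ never decrease and the leftmost directions stay fixed. The rightmost directions change only when a width increases, since label 0 occurs only between edges of equal direction. The position of the mark changes at most twice. So the state changes at most $4h+2$ times after the first child.

Call the first step and the state-changing steps the *outline* of the run. There are $O(1)$ outlines. An outline is realizable exactly when distinct children supply its letters and every other child has a letter that can leave some state of the outline unchanged. Group the children by their sets of letters and count each group. It then suffices to try the $O(1)$ assignments of groups to the steps of each outline. ∎

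Assume now that there are no R-nodes. Define $d(K)=1$ for an edge. For a node with children $K_j$, define

$$d(K)=\sum_j d(K_j)\ \text{ at an S-node},\qquad d(K)=4+\min_j d(K_j)\ \text{ at a P-node}.$$

**Lemma 7.** Every layout of $K$ has $|L|\le h(d(K)-1)$. The sum of $d$ over all children of P-nodes is $O(|E(B)|)$.

*Proof.* The first claim follows by induction from (2) and (3).

For an internal node put $\Delta(K)=\sum_jd(K_j)-d(K)$. These values telescope to $|E(B)|-d(B)$, and they vanish at S-nodes. A P-node has at least two children, so

$$\sum_jd(K_j)\le2\Big(\sum_jd(K_j)-\min_jd(K_j)\Big)=2\Delta(K)+8.$$

Sum this over the $O(|E(B)|)$ P-nodes. ∎

**Proof of Theorem 2.** Store each table as one bit array per type, indexed by $L$. By Lemmas 6 and 7, a P-node with $m$ children takes $O(m\,d(K))=O(\sum_jd(K_j))$ time.

By (2), composing two tables in series takes $O(1)$ sumset computations. The sumset of two subsets of $[-d,d]$ takes $O(d\log d)$ time by fast Fourier transform. Combining the children of an S-node along a balanced binary tree therefore takes $O(d(K)\log^2n)$ time.

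Every S-node is a child of a P-node. By Lemma 7, a query takes $O(|E(B)|\log^2n)$ time, and Lemma 5 completes the proof. ∎

## 4. Outerplanar DAGs: proof of Theorem 1

The next lemma is a special case of the theorem of Le and Le [14]. We include a short proof based on their idea that new sums pay for the next update.

**Lemma 8.** All subset sums of positive integers with total $N$ can be computed in $O(N)$ time.

*Proof.* Keep the current set $A$ of sums in a bit array, and write $\partial_pA=A\,\triangle\,(A+p)$. Also keep a list of $\partial_pA$, where $p$ is the last item inserted. Initially $A=\{0\}$ and $p=1$.

To insert $q$, view $\partial_qA$ as a union of maximal progressions of difference $p$. Their first elements lie in

$$\partial_p\partial_qA=\partial_q\partial_pA\subseteq\partial_pA\cup(\partial_pA+q).$$

Membership in $\partial_qA$ takes constant time to test. Walking along these progressions thus lists $\partial_qA$ in $O(|\partial_pA|+|\partial_qA|)$ time.

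The new sums form $D=(A+q)\setminus A\subseteq\partial_qA$, and $|\partial_qA|=2|D|$. The next list, $\partial_q(A\cup D)$, is obtained by filtering $\partial_qA\cup(D+q)$, so it has at most $3|D|$ elements. Each insertion therefore costs $O(1)$ per sum created by it or by the previous insertion. ∎

Let $B$ be an outerplanar block, with its terminals adjacent on its outer cycle. Every P-node then consists of an edge and an S-node, so it has $d=5$ and a table of constant size. By Lemma 7 and (3), we need only the $O(1)$ shapes of each S-node that have $|L|\le8$. Theorem 1 therefore follows from Lemmas 5 and 6 and the next lemma.

**Lemma 9.** Given the tables of the $k$ children of an S-node $K$ of $B$, one can decide in $O(k)$ time whether $K$ has a given shape.

*Proof.* **Step 1: configurations.** Each child $K_i$ contains an edge $e_i=v_{i-1}v_i$ between its terminals. These edges form the *spine*, and $v_1,\dots,v_{k-1}$ are its *junctions*. A junction $v_i$ is a *switch* if $e_i$ and $e_{i+1}$ have the same direction there.

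Put $\sigma_i=1$ if the rest of $K_i$ lies left of $e_i$, and $\sigma_i=-1$ if it lies right. For a single edge allow either value. The *data* of $K_i$ are its widths $x_i,y_i$, the sign $\sigma_i$, and whether its mark is absent, on a side, or closed. The data determine the shape, by (1) and parity. Mirroring $K_i$ changes only $\sigma_i$.

Let $1+\rho_i$ be the sum of the labels at $v_i$ to the left of the spine. The new angle at $v_i$ on side $\sigma\in\{\pm1\}$ has label

$$1+\sigma\rho_i-[\sigma_i=\sigma]\,y_i-[\sigma_{i+1}=\sigma]\,x_{i+1}, \tag{4}$$

where brackets denote indicators. Both new labels are nonnegative and admissible exactly when the following conditions hold (compare [10]).

- **(J1)** $y_i+x_{i+1}\le2$.
- **(J2)** At a switch, $\rho_i=\pm1$. If $y_i>0$ then $\sigma_i=\rho_i$, and if $x_{i+1}>0$ then $\sigma_{i+1}=\rho_i$.
- **(J3)** At a non-switch, $\rho_i=0$ and $y_i,x_{i+1}\le1$. If both equal 1, then $\sigma_i=-\sigma_{i+1}$.

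Try all $O(1)$ choices for the data of $K_1$ and $K_k$ and for the *mark status*: whether there is a mark, on which side of the spine it lies, and whether it is in a closed face. These choices determine the type of $K$. By (1), (2) and (4), they also determine

$$L-\sum_i\rho_i=[\sigma_1=1]x_1+[\sigma_k=1]y_k-4\,[\text{mark in a closed face left of the spine}].$$

Fix such choices giving the required type. A *configuration* consistent with them assigns feasible data to all children and values $\rho_i$ satisfying (J1)–(J3). It has at most one mark, in a child or on a wanted new angle. We must decide whether some configuration has $\sum_i\rho_i=T$, for a given $T$.

**Step 2: classes and chains.** The *signs* of a configuration are all the $\sigma_i$ and the $\rho_i$ at switches. The equations imposed by (J2) and (J3) partition them into *classes*.

A mark in $K_j$ *depends* on $\sigma_j$. A mark on a new angle at $v_j$ depends on $\rho_j$ if $v_j$ is a switch, on $\sigma_j$ if $y_j>0$, and on $\sigma_{j+1}$ if $x_{j+1}>0$. No other sign affects the kind of that angle. By (J2) and (J3), the signs on which the mark depends, if any, lie in one class, the *mark's class*.

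Call the mark's class and the classes of $\sigma_1$ and $\sigma_k$ *pinned*. Negating any unpinned class gives another configuration.

A junction is *tight* if both adjacent children are mixed there. A mixed end of a child has positive width, and any other end has even width. By (J1), both widths at a tight junction equal 1, while at any other junction at least one width is 0.

A *chain* is a maximal sequence of at least two children joined by tight junctions. Chains depend only on the graph. The signs of the children and tight switches of a chain $c$ lie in one class and are fixed multiples of a single sign $\epsilon_c$. That class contains no other $\sigma_i$. A class meeting no chain contains at most one $\sigma_i$ and at most two $\rho_i$, which are equal.

**Step 3: separating the chain weights.** Suppose an unmarked child $K_i$ with $1<i<k$ belongs to a chain and has a non-tight end. Replace its layout by an unmarked one with a smaller width at that end and otherwise equal data, if one exists. This preserves (J1)–(J3) and every $\rho_j$. By (4), each new angle at that end either keeps its kind or gets a larger label. By (W), a mark there stays wanted.

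We may therefore restrict to configurations in which this width is as small as possible. Each child in a chain now has one *standard* pair of widths, used whenever it is unmarked. For $K_1$ and $K_k$ this is the pair already chosen. If a child has no suitable unmarked layout, define its standard pair to be $(1,1)$.

At a non-tight switch $v_i$, put $p_i=1$ if $K_i$ is in a chain and has positive standard width at $v_i$, and $p_i=0$ otherwise. Define $q_i$ in the same way using $K_{i+1}$. Set

$$z=\sum_{\text{non-tight switches }v_i}(\rho_i-p_i\sigma_i-q_i\sigma_{i+1}).$$

By Step 2,

$$\sum_i\rho_i=z+\sum_c\epsilon_cw_c, \tag{5}$$

where the integers $w_c$ do not depend on the configuration. They satisfy $\sum_c|w_c|\le2k$ and are computable in $O(k)$ time. Choose the convention for each $\epsilon_c$ so that $w_c\ge0$.

Let $F$ count the non-tight switches with $p_i=q_i=0$. From now on, a *progression* has difference 4.

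*Claim.* Negating an unpinned chain class does not change $z$. Moreover, the value $z$ of any configuration lies in a progression with ends $-F+O(1)$ and $F+O(1)$, all of whose values are obtained by negating unpinned classes that meet no chain.

To prove this, split the linear form $z$ into the contributions of the classes. An unpinned chain is unmarked and has standard widths, so its terms cancel by (J2). The at most three pinned classes contribute $O(1)$.

Each remaining class contributes plus or minus its number of $\rho_i$, which is at most 2. Let $F'$ be the total number of these $\rho_i$. Then $F'=F+O(1)$, for two reasons. A switch counted by $F$ is never in an unpinned chain class, and the pinned classes contain at most six non-tight switches. Every other switch lies in a chain class unless it is an end of the marked child.

The signed sums of ones and twos with total $F'$ run from $-F'$ to $F'$, in steps of 2 if there is a one and in steps of 4 otherwise. This proves the claim.

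**Step 4: all positions of the mark.** Call a chain *inner* if it contains neither $K_1$ nor $K_k$. For an inner chain $c$ and a sign $\epsilon$, let $Z(c,\epsilon)$ be the set of values of $z$ over configurations in which the mark's class contains $c$ and $\epsilon_c=\epsilon$. Let $Z_0$ be the set of values over all remaining configurations.

By the claim, every maximal progression in any of these sets has its ends within a constant of $-F$ and $F$. So all these maximal progressions belong to one family of constant size.

We compute the sets in $O(k)$ total time. For each $j$ and each choice of data for $K_j$, consider partial configurations on $K_1,\dots,K_j$ with no mark outside $K_j$. Record the set of their partial sums of $z$ over $v_1,\dots,v_{j-1}$. The proof of the claim applies to this prefix, with the class of $\sigma_j$ pinned. So each recorded set has $O(1)$ maximal progressions, and it is obtained from the sets for $j-1$ by shifts and unions in constant time. Do the same for suffixes.

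Now, for each junction $v_j$, enumerate the data of $K_j$ and $K_{j+1}$, the value $\rho_j$, and a possible mark on a new angle at $v_j$. Keep the choices that satisfy (J1)–(J3) and realize the fixed mark status, with no mark elsewhere. For each, add the prefix set, the term at $v_j$, and the suffix set. This takes constant time, since a sum of two progressions is a progression. By Step 2, the enumerated data determine which $Z(c,\epsilon)$, or $Z_0$, receives the result. Every configuration is covered for some $j$.

**Step 5: constantly many subset-sum computations.** The signs of non-inner chains are fixed, so subtract their terms in (5) from $T$. Every inner chain outside the mark's class can be negated without changing $z$. Hence the required configuration exists exactly when

$$T=z+\sum_{c\text{ inner}}\epsilon_cw_c$$

for some signs and some $z$ that lies in $Z_0$ or in $Z(c,\epsilon_c)$ for some $c$.

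Take a progression $\Pi$ from the constant-size family and a sign $\epsilon$. Let $I$ be the set of inner chains $c$ with $\Pi\subseteq Z(c,\epsilon)$, and suppose $I\ne\emptyset$. We seek a solution with $z\in\Pi$ and with $\epsilon_c=\epsilon$ for *at least one* $c\in I$.

If some $c\in I$ has $w_c=0$, this requirement does not restrict the value of $\sum_{c\in I}\epsilon_cw_c$. Otherwise it excludes exactly the extreme value $-\epsilon\sum_{c\in I}w_c$. So Lemma 8 computes the set $U$ of allowed values in $O(k)$ time.

Lemma 8 also computes the set $V$ of sums of an element of $\Pi$ and a signed sum of the other inner chains, because $\Pi$ is a translate of the subset sums of $|\Pi|-1$ copies of 4. We test whether $U$ meets $T-V$ in $O(k)$ time. Each maximal progression of $Z_0$ is treated in the same way, with $I=\emptyset$ and $U=\{0\}$. There are $O(1)$ tests in all. ∎

## 5. The lower bound: proof of Theorem 3(a)

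Let $H$ be a graph with positive integer edge lengths $\ell$. A *folding* of $H$ is a map $\theta:V(H)\to\mathbb Z$ with $|\theta(u)-\theta(v)|=\ell(uv)$ for every edge $uv$.

**Lemma 10.** Let $H$ be biconnected, with $\nu$ vertices and a given rectilinear drawing. For either planarity problem, one can construct in $O(\nu\sum_e\ell(e))$ time an instance $G$ of treewidth at most $\max(3,\operatorname{tw}H)$ that has a drawing if and only if $H$ has a folding.

*Proof.* Replace each edge $uv$ by a *tendril*, built as follows. With $r=8\nu\,\ell(uv)$, take a spine $u,p_0,\dots,p_{r+1},v$. For $0\le j\le r$, add a path $p_j,q_j,q'_j,p_{j+1}$, which forms a 4-cycle $C_j$ with the edge $p_jp_{j+1}$.

In the rectilinear case, also add for each $1\le j\le r$ a vertex adjacent to $q'_{j-1}$ and $q_j$.

In the upward case, rotate the drawing of $H$ by $45^\circ$ and direct its edges upward, say $u\to v$. Direct $u\to p_0$ and $p_{r+1}\to v$, and direct each $p_jp_{j+1}$ away from its even-indexed end. Orient $C_j$ as a directed three-edge path with $p_jp_{j+1}$ in the middle, together with an edge from the first vertex of this path to the last. The result is acyclic: every $q_j$ and $q'_j$ is a source or a sink, and no spine is a directed path.

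A tendril together with the edge $uv$ becomes outerplanar when $u$ is deleted, so it has treewidth at most three. Gluing these graphs to $H$ along edges gives the treewidth bound.

In a drawing, the *turn* of a path at an interior vertex is the sum of the labels on its left, minus $h$. It lies in $\{-1,0,1\}$. We claim that the turns of a spine at $p_1,\dots,p_r$ are all $1$ or all $-1$.

*Upward case.* The spine lies on a cycle that avoids all $q_j,q'_j$. So the path $p_j,q_j,q'_j,p_{j+1}$ meets the spine on the same side at both ends. For $1\le j<r$, at each of these ends the two spine edges have one direction and the edge of the path has the other. That side therefore has label sum 2 at both ends, and the two turns are equal and nonzero.

*Rectilinear case.* Every 4-cycle is drawn as a rectangle. Let $\delta_j$ be the unit vector from $p_j$ to $p_{j+1}$. For $1\le j\le r$, the edges from $p_j$ to $p_{j-1},q'_{j-1},q_j,p_{j+1}$ point four different ways, each perpendicular to the next. Hence $\delta_j\perp\delta_{j-1}$, the edge to $q_j$ points along $\delta_{j-1}$, and the edge to $q'_{j-1}$ points along $-\delta_j$. For $1\le j<r$, the rectangle $C_j$ now gives $\delta_{j+1}=-\delta_{j-1}$. Consecutive turns are thus equal and nonzero, which proves the claim.

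Suppose $G$ has a drawing. Write the total turn at $p_1,\dots,p_r$, travelling from $u$ to $v$, as $8\nu\,\varphi(u,v)$. Then $\varphi(u,v)=-\varphi(v,u)=\pm\ell(uv)$. A cycle of $H$ corresponds to a cycle of spines, whose total turn is $\pm2h$ by (A3). At most $3\nu$ of its vertices are not counted by $\varphi$. So $|8\nu\sum\varphi|\le2h+3\nu<8\nu$, and $\varphi$ sums to zero on every cycle. Therefore $\varphi(u,v)=\theta(v)-\theta(u)$ for a folding $\theta$.

Conversely, each tendril has an unmarked layout in which all its 4-cycles bound closed faces to the left of the spine. The labels are:

| | In the closed faces | Right side at $p_1,\dots,p_r$ | Right side at $p_0,p_{r+1}$ |
|---|---|---|---|
| Upward | 1 at spine vertices, 0 elsewhere | 0 | 1 |
| Rectilinear | 1 | 1 | 2 |

The labels on the left side are forced by (A2). In the upward case they are 0 at spine vertices and 2 elsewhere, always between edges of equal direction. In the rectilinear case they are positive. So all labels are admissible. This layout has $x=y=0$ and $R=-r$, so $L=r$ by (1). Its mirror image has $L=-r$.

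Given a folding $\theta$, start from the labelling of the drawing of $H$. Substitute for each edge $uv$ the layout with $L=-R=8\nu(\theta(v)-\theta(u))$. The changes to each face sum telescope to zero, so the resulting labelling of $G$ is valid. ∎

In *$k$-Set Splitting*, we are given sets $Y_1,\dots,Y_m$ of size at most $k$ in an $N$-element universe. We seek a colouring $\chi$ of the universe by $\pm1$ in which no set is monochromatic. Cygan et al. [5, Theorem 1.1] proved that, under SETH, for every $\delta<1$ there is a $k$ for which this problem has no $O(2^{\delta N})$-time algorithm. We may assume that the sets are distinct and have size at least two.

**Construction.** Put $g=\tau-1$. Split the universe into groups $X_1,\dots,X_g$ of size at most $\lceil N/g\rceil$, and add to each group two dummy elements belonging to no set. Within each group, give the elements lengths $16,32,64,\dots$. For $0\le i\le g$, put $\lambda_i=2$ if $i$ is even and $\lambda_i=4$ if $i$ is odd.

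Start with a grid with rows $0,\dots,g$ and columns $0,\dots,2m$. The horizontal edges of row $i$ have length $\lambda_i$. Replace each vertical edge between rows $i-1$ and $i$ by a path with one edge for each element of $X_i$, of that element's length. In odd columns, include two more edges, of lengths $\lambda_{i-1}$ and $\lambda_i$. The dummy edges always come first and last.

Column $2j-1$ tests $Y_j$. Let $X_f$ and $X_l$ be the first and last groups that meet $Y_j$. For $f\le i\le l$, the *tested edges* of the $i$-th path in this column are:

- the edges of the elements of $Y_j\cap X_i$;
- the edge of length $\lambda_{i-1}$, if $i>f$;
- the edge of length $\lambda_i$, if $i<l$.

Make them consecutive. Their total length $W$ is even and at least 6. Join the two ends of this subpath by a *bypass* with $O(\log W)$ edges, whose lengths sum to $W-2$ and have every integer in $[0,W-2]$ as a subset sum. Initial powers of two and a remainder achieve this.

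The possible displacements along the bypass are the even integers in $[-W+2,W-2]$. So its only effect is to forbid the tested edges from all having displacements of the same sign.

The resulting graph $H$ is biconnected. It has treewidth at most $\tau$, being a grid with $\tau$ rows whose edges are replaced by series-parallel graphs. Each bypass has at least three edges and avoids the grid vertices. Drawing it as three sides of a thin rectangle gives a rectilinear drawing of $H$.

**A folding gives a splitting.** In an even column, the displacement $D_i$ along the $i$-th path is a multiple of 16. Between consecutive even columns it changes by at most $2(2+4)=12$, so it is the same in all of them. A signed sum of distinct powers of two determines its signs. Thus $D_i$ defines a colouring $\chi$ of $X_i$.

Write $\theta(i,2j-1)-\theta(i,2j-2)=\zeta_i\lambda_i$ with $\zeta_i=\pm1$. The $i$-th path of column $2j-1$ has displacement $D_i+\zeta_i\lambda_i-\zeta_{i-1}\lambda_{i-1}$. By the same uniqueness, its element edges have signs $\chi$, and its two extra edges have signs $\zeta_i$ and $-\zeta_{i-1}$.

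If $Y_j$ were monochromatic with colour $\gamma$, the tests $f,\dots,l-1$ would successively force $\zeta_i=-\gamma$. Test $l$ would then fail.

**A splitting gives a folding.** Use the signs $\chi$ on all element edges, and give all even columns the same values of $\theta$. For each $Y_j$ it remains to choose signs $\zeta_i$ that pass its tests. If $f=l$, any choice works. Otherwise pick elements of $Y_j\cap X_f$ and $Y_j\cap X_l$, with colours $\gamma$ and $\gamma'$.

- If $\gamma\ne\gamma'$, put $\zeta_i=-\gamma$ for all $i$.
- If $\gamma=\gamma'$, let $X_b$ contain an element of $Y_j$ of colour $-\gamma$. Put $\zeta_i=-\gamma$ for $i<b$ and $\zeta_i=\gamma$ for $i\ge b$.

In both cases every test contains both signs.

**Size.** For fixed $k$ and $\tau$, the graph $H$ has $N^{O(1)}$ vertices and total length $2^{N/g}N^{O(1)}$. Lemma 10 gives an instance with $2^{N/g}N^{O(1)}$ vertices. An $O(n^{g-\varepsilon})$-time test, where we may take $\varepsilon<1$, would solve $k$-Set Splitting in $2^{(1-\varepsilon/g)N}N^{O(1)}$ time for every $k$. This contradicts SETH. ∎

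## 6. The upper bound: proof of Theorem 3(b)

Use Lemma 5 and the tables of Section 3. Each table has $O(n)$ entries, since $|L|\le hn$. All S-nodes and P-nodes together take $O(n^2\log n)$ time.

It remains to handle an R-node $K$. Its skeleton $\Gamma$ is a 3-connected planar graph on $k$ vertices. One edge $e_0$ is the reference edge, and the others stand for the children. The skeleton is a minor of $B$, so it has treewidth at most $\tau$. The values $k$ sum to $O(n)$ over all R-nodes.

A layout of $K$ consists of one of the two embeddings of $\Gamma$, layouts of the children, and labels on the angles of $\Gamma$ not bounded by $e_0$. Fix the embedding, the target shape, and the location of the mark: absent, at an angle of $\Gamma$, or at a given position (left, right or closed) in a given child. There are $O(nk)$ choices.

**Vertex conditions.** Go clockwise around each vertex $v$, starting at a fixed child. At a terminal, start just after $e_0$. Let $o^-(v,e)$ and $o^+(v,e)$ be the label sums passed on reaching the first and last edge of child $e$.

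These *offsets* lie in $[0,2h]$, and their difference is the width of $e$ at $v$. The label between consecutive children $e,e'$ is $o^-(v,e')-o^+(v,e)$, plus $2h$ for the angle that completes the circle at a non-terminal. Call the type of $e$ and its four offsets its *local data*. Every condition other than the face sums and the children's values of $L$ involves only the local data of one edge, or of two edges forming an angle.

**Face conditions.** For a child $e$ with terminals $u,v$, put

$$\varphi(u,v)=L_e+o^-(u,e)-o^+(v,e),\qquad\varphi(v,u)=-\varphi(u,v).$$

Put $\varphi=0$ on $e_0$. By (1),

$$R_e+o^-(v,e)-o^+(u,e)=\varphi(v,u)-4h\kappa_e,$$

and $\kappa_e$ is fixed. Walk around a face $f$ of $\Gamma$, keeping it on the left, and substitute the offset expressions for the angle labels. The condition on $f$ becomes $\sum_{\partial f}\varphi=b_f$ for a known integer $b_f$. This includes the two sides, whose sums and terminal offsets are prescribed by the target shape.

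If $\sum_fb_f\ne0$, there is no solution. Otherwise compute one integer solution $\varphi_0$ along a spanning tree of the dual graph. Face boundaries generate all cycles, so the solutions are exactly

$$\varphi(u,v)=\varphi_0(u,v)+\theta(v)-\theta(u),\qquad\theta:V(\Gamma)\to\mathbb Z.$$

The children are edge-disjoint, so in a layout $\varphi$ sums to $O(n)$ in absolute value along any path. Each difference $\theta(v)-\theta(u)$ therefore lies in a known interval of length $O(n)$.

**Dynamic program.** Take a nice tree decomposition of $\Gamma$ of width at most $\tau$ with $O(k)$ nodes [2], in which each edge is introduced once. Call an angle *open* at a node if exactly one of its edges has been introduced below it. A state records the differences of $\theta$ within the bag and the local data of the introduced edges at open angles.

Open angles occur only at bag vertices. A face with an open angle has open angles at two distinct vertices, and two vertices of a 3-connected plane graph share at most two faces. For fixed $\tau$ there are thus $O(1)$ open angles and $O(n^\tau)$ states.

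When a child edge is introduced, guess its local data, recover $L_e$ from $\theta$, and check its table. For $e_0$, check that $\varphi=0$. Check each angle once both of its edges are present. At a join, combine states with equal differences of $\theta$. Each node takes $O(n^\tau)$ time.

An R-node therefore takes $O(nk\cdot k\cdot n^\tau)$ time, and the total is $O(n^{\tau+3})$. ∎
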